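\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
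\newcommand{\wh}{\widehat}

\title{The Length Set Problem for Hyperbolic Surfaces of Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed hyperbolic surface of genus $2$ need not be determined, among surfaces of that genus, by the set of lengths of its closed geodesics. We construct two non-isometric arithmetic surfaces of genus $2$ with the same length set, and show that the multiplicities also agree outside one arithmetic progression. We then compute the quotient of their Selberg zeta functions in closed form. The surfaces are not isospectral, but their eigenvalue counting functions never differ by more than one.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

In this article, we exhibit two non-isometric closed hyperbolic surfaces $X_+$ and $X_-$ of genus $2$ whose closed geodesics have the same set of lengths, and we determine exactly how their length spectra and Laplace spectra differ (cf. Theorems \ref{main length} and \ref{main zeta}). It follows that there is no genus in which hyperbolic surfaces are determined by their length sets (cf. Corollary \ref{all genera}).

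Let $X$ be a closed orientable hyperbolic surface. Its \emph{length spectrum} lists the lengths of its closed geodesics with multiplicities, and is equivalent to the spectrum of the Laplacian by a theorem of Huber \cite{hub59}. Forgetting the multiplicities leaves the \emph{length set} $\cL(X),$ which is equivalent to the set of traces of the uniformizing Fuchsian group. As in \cite{lmnr07}, iterated geodesics are included. The question whether $X$ can be recovered from its genus and the lengths of its closed geodesics therefore has two forms, one with multiplicities and one without.

Much is known about both. A generic surface is determined by its length spectrum \cite{wol79}. Vign\'eras \cite{vig80} found the first isospectral non-isometric pairs, and Sunada's method \cite{sun85} has produced such pairs in every genus $g\ge4$ \cite{bus86,bt87}. Surfaces with equal length sets and different length spectra were constructed by Schmutz \cite{sch96} and Lakeland \cite{lak17} in the non-compact case, and by Leininger, McReynolds, Neumann, and Reid \cite{lmnr07} in the closed case. The covering construction of \cite{lmnr07} easily reaches genus $3,$ as we recall in Section \ref{other genera}.

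In genus $2,$ to our knowledge, neither form of the question has been answered. Buser and Semmler \cite{bs88} proved that the length spectrum determines a one-holed torus. Barden and Kang \cite{bk12} obtained isospectral surfaces of genus $2,$ but their curvature is variable. On the arithmetic side, Linowitz and Voight \cite{lv15} showed that isospectral pairs coming from unit groups of Eichler orders first occur in genus $6.$ The work closest to ours is that of Maclachlan and Rosenberger \cite{mr94}, who proposed a pair of arithmetic orbifolds of signature $(0;2,2,3,3)$ as isospectral. Buser, Flach, and Semmler showed that they are not; see the account in \cite[Introduction]{lv15}. The reason is \emph{selectivity} \cite{cf99}: a quadratic order may embed in some maximal orders of a quaternion algebra and not in others.

Our surfaces are sixfold covers of a selective pair of orbifolds of this kind. We work with a quaternion algebra $B$ over the cubic field generated by the largest root $\alpha=2.114907\ldots$ of $x^3-4x-1.$ The two surface groups lie in the derived group $B^1$ of $B^\times$ and are conjugate under an idele of $B^\times.$ By the theory of Labesse and Langlands \cite{ll79} on restriction from $B^\times$ to $B^1,$ two such groups should be distinguishable only through self-twists by a quadratic character $\omega.$ This principle is applied to isospectrality in \cite{raj07,bp24}. We carry it out on the geometric side, using Eichler's theory of optimal embeddings. The geodesics attached to $\omega$ all come from powers of one unit $\gamma.$ At our level $\fp$ only the powers of $\gamma^3$ survive, and $\gamma^3$ generates an order of conductor $\fp^3.$ This conductor is deep enough for every exceptional length to occur on both surfaces.

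To be precise, define $L=2.0242\ldots$ by $2\cosh(L/2)=\alpha+1.$ We prove that
\[
\cL(X_+)=\cL(X_-),
\]
we describe this set explicitly, and we show that every length outside $\{L,2L,3L,\dots\}$ has the same multiplicity on the two surfaces. There are seven unoriented closed geodesics of length $L$ on $X_+$ and three on $X_-.$

Moreover, we prove that the Selberg zeta functions satisfy
\begin{equation}\label{zeta intro}
\frac{Z_{X_+}(s)}{Z_{X_-}(s)}=\frac{\cosh\big((s-\frac12)L\big)-\kappa_+}{\cosh\big((s-\frac12)L\big)-\kappa_-},
\qquad
\kappa_\pm=\pm\frac{1}{\sinh(L/2)}-\frac1{4\cosh(L/2)}.
\end{equation}
Thus the Laplace spectra agree, with multiplicities, apart from two explicit sequences of density zero.

We point out two limitations. Our surfaces are not isospectral, so the form of the genus $2$ question with multiplicities is not resolved here. Also, the inclusion of iterated geodesics in $\cL(X)$ matters for this pair (see Remark \ref{primitive}).

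The paper is arranged as follows. Section \ref{prelim} sets up the fields and the quaternion algebra. Section \ref{general} recalls the relation between lengths and eigenvalues, and Section \ref{embeddings} reviews optimal embeddings. We construct the surfaces and compare their lengths in Section \ref{lengths}, and we compare their eigenvalues in Section \ref{spectra}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and Conventions}
Surfaces are closed, connected, orientable, and of curvature $-1.$ Isometries may reverse orientation. We write $\HH$ for the hyperbolic plane, with isometry group $\PGL_2(\RR).$

For a number field $K,$ we denote by $R_K$ its ring of integers and by $h_K$ its class number. The absolute norm of an ideal $\fa$ is $\Nm\fa.$ A hat denotes the tensor product with $\wh\ZZ,$ so that $\wh K^\times$ is the group of finite ideles. We write $\nrd$ and $\trd$ for the reduced norm and trace of a quaternion algebra, and a superscript $1$ for elements of reduced norm one.

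\subsection{The Fields}\label{fields}
Let $F=\QQ(\alpha),$ where $\alpha$ is a root of $f(x)=x^3-4x-1.$ The discriminant of $f$ is the prime $229.$ Hence $R:=R_F=\ZZ[\alpha]$ and $F/\QQ$ is not Galois. For $a\in F$ we write $a_1,a_2,a_3$ for its images at the real places $v_1,v_2,v_3,$ numbered so that
\[
\alpha_1=2.114907\ldots,\qquad \alpha_2=-0.2541\ldots,\qquad \alpha_3=-1.8608\ldots.
\]
When no place is mentioned, we view $F$ in $\RR$ through $v_1.$ Put $\varpi=\alpha+1$ and $\fp=\varpi R.$

\begin{lm}\label{field F}
The primes $3$ and $5$ are inert in $F,$ and $2R=\fp\fp'$ with primes $\fp,\fp'$ of norms $2$ and $4.$ Moreover, $(\alpha-1)R=\fp^2$ and $h_F=1.$
\end{lm}

\begin{proof}
The polynomial $f$ has no root modulo $3$ or $5,$ and $f\equiv(x+1)(x^2+x+1)$ modulo $2.$ Since $f(-1)=2,$ the prime of norm $2$ is $\fp.$ Since $f(1)=-4$ and $\alpha-1\in\fp,$ the ideal $(\alpha-1)R$ equals $\fp^2.$ The Minkowski bound $\frac29\sqrt{229}$ is less than $4,$ and $\fp$ is principal, so $h_F=1.$
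\end{proof}

In particular, $F_\fp=\QQ_2$ and $R/\fp^2=\ZZ/4\ZZ.$ Next, let
\[
E=F(\gamma),\qquad \gamma^2-\alpha\gamma+1=0,
\]
and write $z\mapsto\bar z$ for the conjugation of $E/F.$ The discriminant $\alpha^2-4=\alpha^{-1}$ is a unit. Thus $R_E=R[\gamma],$ and $E/F$ is unramified at all finite places, split at $v_1,$ and complex at $v_2$ and $v_3.$ We embed $E$ in $\RR$ over $v_1$ so that $\gamma>1.$ Since $\gamma^3+\gamma^{-3}=\alpha^3-3\alpha=\alpha+1,$ the number $L$ of Section \ref{intro} is
\[
L=6\log\gamma.
\]

Let $\omega$ be the quadratic character of $E/F,$ viewed as a character of the fractional ideals of $F.$ By Artin reciprocity,
\begin{equation}\label{omega}
\omega(aR)=\sgn(a_2a_3),\qquad a\in F^\times.
\end{equation}
Taking $a=\varpi$ and $a=2$ gives $\omega(\fp)=\omega(\fp')=-1.$

\begin{lm}\label{field E}
We have $h_E=1.$ The units of $E$ of relative norm one form the group $\pm\gamma^\ZZ,$ and $u\mapsto u/\bar u$ is an isomorphism of $R_E^\times/R^\times$ onto this group.
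\end{lm}

\begin{proof}
The field $E$ has degree $6,$ two complex places, and discriminant $229^2.$ Its Minkowski bound is $\frac{6!}{6^6}(\frac4\pi)^2\cdot229<6.$ By Lemma \ref{field F}, and because $\fp$ and $\fp'$ are inert in $E,$ the only prime of $E$ of norm less than $6$ is the principal ideal $\fp R_E.$ Hence $h_E=1.$

The group of units of relative norm one has rank $3-2=1,$ and its torsion is $\pm1.$ Write it as $\pm\gamma_0^\ZZ$ with $\gamma_0>1,$ so that $\gamma=\gamma_0^k$ with $k\ge1.$ Let $t=\gamma_0+\gamma_0^{-1}\in R.$ Then $t_1>2$ and $|t_2|,|t_3|\le2.$ The norm of $t-2$ is a non-zero integer, so $t_1-2\ge1/16.$ If $k\ge2,$ then $\alpha_1\ge t_1^2-2>2.25,$ which is false. Thus $\gamma=\gamma_0.$

The kernel of $u\mapsto u/\bar u$ on $R_E^\times$ is $R^\times.$ By Hilbert's Theorem 90, a unit of relative norm one is of the form $z/\bar z$ with $z\in E^\times.$ The ideal $zR_E$ is Galois stable. As no finite prime ramifies and $h_F=1,$ it is generated by some $a\in F^\times.$ Then $u=z/a$ is a unit with $u/\bar u=z/\bar z.$
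\end{proof}

\subsection{The Quaternion Algebra and Its Groups}\label{groups}
Let
\[
B=E\oplus Ej,\qquad j^2=-1,\qquad jz=\bar zj\quad(z\in E),
\]
and let $\OO=R_E\oplus R_Ej.$ The reduced discriminant of $\OO$ is generated by the unit $j^2(\alpha^2-4).$ Hence $\OO$ is a maximal order and $B$ is split at every finite place. The algebra $B$ is split at $v_1$ and ramified at $v_2$ and $v_3.$

Let $F_B^\times$ be the group of elements of $F$ that are positive at $v_2$ and $v_3.$ Since $B$ is split at a real place, the norm theorem and strong approximation give the following facts (see \cite[Chapter III]{vigbook} or \cite[Chapter 28]{voi21}).
\begin{enumerate}[(a)]
\item The reduced norm induces a bijection from $B^\times\backslash\wh B^\times/\wh\OO^\times$ onto $F_B^\times\backslash\wh F^\times/\wh R^\times.$
\item For every maximal order $\OO',$ we have $\nrd(\OO'^\times)=R^\times\cap F_B^\times,$ and $\OO'^1$ is dense in $\wh\OO'^1.$
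\end{enumerate}

For $h\in\wh B^\times,$ let $\epsilon(h)$ be the value of $\omega$ on the ideal of $\nrd(h).$ Every ideal of $F$ is principal, and by \eqref{omega} it has a generator in $F_B^\times$ if and only if $\omega$ is trivial on it. So (a) says that there are exactly two double cosets,
\begin{equation}\label{two cosets}
B^\times h_\pm\wh\OO^\times=\{h\in\wh B^\times:\epsilon(h)=\pm1\}.
\end{equation}
We take $h_+=1.$ We take $h_-$ to be $\operatorname{diag}(2,1)$ in $\OO_\fp\cong M_2(\ZZ_2)$ and $1$ at the other primes. Set
\[
\OO_\pm=B\cap h_\pm\wh\OO h_\pm^{-1},\qquad
\Lambda_\pm=\OO_\pm^\times/R^\times,\qquad
\Delta_\pm=\OO_\pm^1/\{\pm1\}.
\]
Through $v_1,$ the groups $\Delta_\pm\subset\Lambda_\pm$ are cocompact lattices in $\PGL_2(\RR).$ By \eqref{omega}, a unit has the same sign at $v_2$ and $v_3,$ so $R^\times\cap F_B^\times$ has index $2$ in $R^\times.$ Since $|R^\times/R^{\times2}|=8,$ fact (b) gives
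\begin{equation}\label{index 4}
[\Lambda_\pm:\Delta_\pm]=[R^\times\cap F_B^\times:R^{\times2}]=4.
\end{equation}
Finally, the volume formula for maximal orders (see \cite{bor81} or \cite[Chapter 39]{voi21}) reads
\begin{equation}\label{area}
\operatorname{area}(\Delta_\pm\backslash\HH)=\frac{8\pi\cdot229^{3/2}\,\zeta_F(2)}{(4\pi^2)^3}.
\end{equation}

\section{Lengths and Eigenvalues in a General Setting}\label{general}

Let $X=\Gamma\backslash\HH$ be a surface. Its oriented closed geodesics $c$ correspond to the non-trivial conjugacy classes of $\Gamma.$ Each $c$ is an iterate of a unique primitive geodesic $c_0.$ For $\ell>0$ we set
\[
W_X(\ell)=\sum_{\ell(c)=\ell}\ell(c_0).
\]
Then $\cL(X)=\{\ell:W_X(\ell)>0\}.$ If $P_X(\ell)$ is the number of primitive oriented closed geodesics of length $\ell,$ then
\begin{equation}\label{W and P}
W_X(\ell)=\sum_{d\ge1}\frac\ell d\,P_X\Big(\frac\ell d\Big).
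\end{equation}
The sum is finite. By M\"obius inversion, the numbers $W_X(\ell/d),$ $d\ge1,$ determine the numbers $P_X(\ell/d),$ $d\ge 1,$ and hence the multiplicity of $\ell$ in the length spectrum.

The Selberg zeta function is defined for $\operatorname{Re}s>1$ by
\[
Z_X(s)=\prod_{c_0}\prod_{n\ge0}\big(1-e^{-(s+n)\ell(c_0)}\big).
\]
Expanding the logarithm gives
\begin{equation}\label{log Z}
\log Z_X(s)=-\sum_{\ell\in\cL(X)}\frac{W_X(\ell)}{\ell}\cdot\frac{e^{-(s-1/2)\ell}}{2\sinh(\ell/2)}.
\end{equation}
Let $m_X(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of the Laplacian on $X,$ and let $N_X(\lambda)=\sum_{\lambda'\le\lambda}m_X(\lambda').$ We need the following theorem of Selberg (see \cite[Chapter 2]{hej76}).

\begin{thm}\label{selberg}
The function $Z_X$ extends to an entire function. For $\operatorname{Re}s\ge1/2$ and $s\ne1/2,$ its order of vanishing at $s$ is $m_X(s(1-s)).$ Its order of vanishing at $1/2$ is $2m_X(1/4).$
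\end{thm}

\section{Review of Results on Optimal Embeddings}\label{embeddings}

The results of this section are known. They go back to Eichler and to Chinburg and Friedman \cite{cf99}; see \cite[Chapters 30 and 31]{voi21} for optimal embeddings. We include a proof of the precise count that we need.

\subsection{Quadratic Orders}
Let $K$ be a quadratic extension of $F$ which is split at $v_1$ and complex at $v_2$ and $v_3.$ Then $K$ embeds in $B.$ The $R$-orders of $K$ are the rings $S_\ff=R+\ff R_K,$ where the conductor $\ff$ is a non-zero ideal of $R.$ Put
\[
\Phi_K(\ff)=[\wh R_K^\times:\wh S_\ff^\times]=\Nm\ff\prod_{\fq\mid\ff}\Big(1-\frac{\chi_K(\fq)}{\Nm\fq}\Big),
\]
where $\chi_K(\fq)$ is $1,$ $-1,$ or $0$ according as $\fq$ is split, inert, or ramified in $K.$ The group $\Pic(S_\ff)=K^\times\backslash\wh K^\times/\wh S_\ff^\times$ has order
\[
h(S_\ff)=h_K\,\Phi_K(\ff)/[R_K^\times:S_\ff^\times].
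\]

The ratio of the two real embeddings of $K$ over $v_1$ identifies $(K\otimes_{F,v_1}\RR)^\times/\RR^\times$ with $\RR^\times.$ We give this group the measure $dx/|x|.$ For an order $S,$ the group $S^\times/R^\times$ is a lattice in it, and we write $\mu(S)$ for its covolume. Since $\mu(S)=[R_K^\times:S^\times]\,\mu(R_K),$ we have
\begin{equation}\label{h mu}
h(S_\ff)\,\mu(S_\ff)=h_K\,\mu(R_K)\,\Phi_K(\ff).
\end{equation}
For $K=E,$ Lemma \ref{field E} shows that the lattice $R_E^\times/R^\times$ is $\pm\gamma^\ZZ.$ Therefore
\begin{equation}\label{h mu E}
h_E\,\mu(R_E)=\log\gamma=L/6.
\end{equation}

\subsection{Results of Eichler and Chinburg-Friedman}
An $F$-embedding $\phi:K\to B$ is an \emph{optimal embedding} of $S$ in $\OO_\pm$ if $\phi^{-1}(\OO_\pm)=S.$ Let $n_\pm(S)$ be the number of $\OO_\pm^\times$-conjugacy classes of such embeddings.

\begin{pro}\label{selectivity}
If $K\not\cong E,$ then $n_+(S_\ff)=n_-(S_\ff)=\frac12h(S_\ff).$ If $K=E,$ then
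\[
n_\pm(S_\ff)=\tfrac12\big(1\pm\omega(\ff)\big)\,h(S_\ff).
\]
\end{pro}

\begin{proof}
Fix an inclusion $K\subset B.$ If $K=E,$ take the one of Section \ref{groups}. Write $S=S_\ff$ and
\[
A=\{h\in\wh B^\times:K\cap h\wh\OO h^{-1}=S\}.
\]
At each prime $\fq$ we may identify $B_\fq$ with $\End_{F_\fq}(K_\fq),$ with $K_\fq$ acting by multiplication. Then $\OO_\fq=\End_{R_\fq}(M_\fq)$ for a lattice $M_\fq\subset K_\fq.$ We have $h\in A$ if and only if each lattice $h_\fq M_\fq$ has multiplier ring $S_\fq.$ In a quadratic algebra over a local field, the lattices with multiplier ring $S_\fq$ are exactly the $xS_\fq$ with $x\in K_\fq^\times$ (cf. \cite[Chapter II, \S3]{vigbook}). For almost all $\fq,$ the lattice $M_\fq$ is one of them. Thus $A=\wh K^\times h_S\wh\OO^\times$ for some $h_S,$ and $x\mapsto xh_S$ induces a bijection
\[
\Pic(S)\longrightarrow K^\times\backslash A/\wh\OO^\times.
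\]

By the Skolem-Noether theorem, the embeddings of $K$ in $B$ are the maps $z\mapsto b^{-1}zb$ with $b\in K^\times\backslash B^\times.$ Such a map is an optimal embedding of $S$ in $\OO_\pm$ if and only if $bh_\pm\in A.$ Two such elements $b,b'$ give $\OO_\pm^\times$-conjugate embeddings if and only if $bh_\pm$ and $b'h_\pm$ have the same class in $K^\times\backslash A/\wh\OO^\times.$ By \eqref{two cosets}, it follows that
\begin{equation}\label{fibre}
n_\pm(S)=\big|\{x\in\Pic(S):\epsilon(x)\,\epsilon(h_S)=\pm1\}\big|.
\end{equation}
Here $\epsilon(x)=\omega(\Nm_{K/F}\,x)$ is a character of $\Pic(S).$

If $K\not\cong E,$ the Chebotarev density theorem provides a prime of $F$ which is split in $K$ and inert in $E.$ Hence this character is non-trivial, and each sign occurs $h(S)/2$ times in \eqref{fibre}.

If $K=E,$ the character is trivial. Since $R_E\subset\OO,$ we may take $M_\fq=R_{E,\fq}$ for all $\fq$ and choose $h_S$ to carry $R_{E,\fq}$ onto $S_\fq.$ Then $\nrd(h_S)$ generates $\ff,$ so $\epsilon(h_S)=\omega(\ff).$ This completes the proof.
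\end{proof}

\section{Length Sets of the Surfaces $X_+$ and $X_-$}\label{lengths}

\subsection{Construction of the Surfaces}
Noting that $-1\equiv1\pmod\fp,$ we define
\[
\Gamma_\pm=\{g\in\OO_\pm^1:g-1\in\fp\OO_\pm\}/\{\pm1\},\qquad X_\pm=\Gamma_\pm\backslash\HH.
\]
By fact (b) of Section \ref{groups}, $\Delta_\pm/\Gamma_\pm\cong\SL_2(\ZZ/2\ZZ).$ Together with \eqref{index 4}, this gives
\begin{equation}\label{index 24}
[\Delta_\pm:\Gamma_\pm]=6,\qquad[\Lambda_\pm:\Gamma_\pm]=24.
\end{equation}
If $g=1+\varpi x$ with $x\in\OO_\pm$ has reduced norm one, then $\trd(x)=-\varpi\nrd(x).$ Hence
\begin{equation}\label{trace congruence}
\trd(g)=2-\varpi^2\nrd(x)\equiv2\pmod{\fp^2}.
\end{equation}

\begin{pro}\label{genus}
The groups $\Gamma_\pm$ are torsion-free, and the surfaces $X_\pm$ have genus $2.$
\end{pro}

\begin{proof}
The trace of an element $g\ne\pm1$ of finite order in $B^1$ lies in $F$ and in a cyclotomic field. Since $F$ is a non-Galois cubic field, this trace is rational, so it is $0$ or $\pm1.$ None of these is congruent to $2$ in $R/\fp^2=\ZZ/4\ZZ.$ By \eqref{trace congruence}, the groups $\Gamma_\pm$ are torsion-free.

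By the Gauss-Bonnet theorem, \eqref{area}, and \eqref{index 24},
\[
\operatorname{genus}(X_\pm)-1=\frac{12\cdot229^{3/2}}{(4\pi^2)^3}\,\zeta_F(2)<0.68\,\zeta_F(2).
\]
The Euler factor of $\zeta_F(2)$ at $2$ is $\frac43\cdot\frac{16}{15},$ and the factor at an odd prime $p$ is at most $(1-p^{-2})^{-3}.$ Thus
\[
\zeta_F(2)\le\frac{64}{45}\Big(\frac{\pi^2}8\Big)^3<2.7.
\]
So the positive integer $\operatorname{genus}(X_\pm)-1$ is less than $2.$
\end{proof}

\subsection{Multiplicities of Lengths}
We write $W_\pm$ for $W_{X_\pm}.$ Let
\[
\cT=\{t\in R:\ t\equiv2\ (\mathrm{mod}\ \fp^2),\ \ t_1>2,\ \ |t_2|<2,\ \ |t_3|<2\},
\]
and define $\ell_t>0$ by $2\cosh(\ell_t/2)=t_1.$ The map $t\mapsto\ell_t$ is injective. A non-trivial element of $\Gamma_\pm$ is hyperbolic, so it has a unique lift $g\in\OO_\pm^1$ whose trace $t$ satisfies $t_1>2.$ By \eqref{trace congruence}, and because $B$ is ramified at $v_2$ and $v_3,$ we have $t\in\cT.$ Hence
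\begin{equation}\label{inclusion}
\cL(X_\pm)\subset\{\ell_t:t\in\cT\}.
\end{equation}

For $t\in\cT,$ let $K_t=F(\xi)$ with $\xi^2-t\xi+1=0.$ This is a field of the kind considered in Section \ref{embeddings}. The element $(\xi-1)/\varpi$ has trace $(t-2)/\varpi$ and norm $(2-t)/\varpi^2,$ so it is integral. Let $\ff_t$ be the conductor of the order $R[(\xi-1)/\varpi].$

\begin{pro}\label{multiplicity}
Let $t\in\cT$ and $K=K_t.$ If $K\not\cong E,$ then
\begin{equation}\label{stable}
W_+(\ell_t)=W_-(\ell_t)=6\,h_K\,\mu(R_K)\sum_{\ff\mid\ff_t}\Phi_K(\ff).
\end{equation}
If $K\cong E,$ then
\begin{equation}\label{unstable}
W_\pm(\ell_t)=2L\sum_{\ff\mid\ff_t,\ \omega(\ff)=\pm1}\Phi_E(\ff).
\end{equation}
\end{pro}

\begin{proof}
Fix a sign and write $\Gamma=\Gamma_\pm$ and $\Lambda=\Lambda_\pm.$ The map $\phi\mapsto\phi(\xi)$ is a $\Lambda$-equivariant bijection from the set of $F$-embeddings $\phi:K\to B$ with $\phi((\xi-1)/\varpi)\in\OO_\pm$ onto the set of elements of $\Gamma$ of translation length $\ell_t.$ These embeddings are precisely the optimal embeddings in $\OO_\pm$ of the orders $S_\ff$ with $\ff\mid\ff_t.$

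Let $\phi$ be an optimal embedding of such an order $S.$ Its stabilizer in $\Lambda$ is $\Lambda_\phi=\phi(S^\times)/R^\times,$ which has covolume $\mu(S)$ in $\RR^\times.$ Its stabilizer $\Gamma_\phi$ in $\Gamma$ is generated by the primitive element $g_0$ of which $\phi(\xi)$ is a positive power. The ratio of the eigenvalues of $g_0$ is $e^{\pm\ell(g_0)},$ so $\Gamma_\phi$ has covolume $2\ell(g_0)$ in $\RR^\times.$ Therefore
\[
2\ell(g_0)=[\Lambda_\phi:\Gamma_\phi]\,\mu(S).
\]
As $\phi$ runs over representatives of the $\Gamma$-orbits in one $\Lambda$-orbit, the indices $[\Lambda_\phi:\Gamma_\phi]$ add up to $[\Lambda:\Gamma]=24.$ Each $\Lambda$-orbit thus contributes $12\mu(S)$ to $W_\pm(\ell_t),$ and
\[
W_\pm(\ell_t)=12\sum_{\ff\mid\ff_t}n_\pm(S_\ff)\,\mu(S_\ff).
\]
Now apply Proposition \ref{selectivity}, \eqref{h mu}, and \eqref{h mu E}.
\end{proof}

It remains to identify the traces to which \eqref{unstable} applies. For $m\ge1,$ put
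\[
\tau_m=\gamma^m+\gamma^{-m}\in R,\qquad u_m=\frac{\gamma^m-\gamma^{-m}}{\gamma-\gamma^{-1}}\in R.
\]

\begin{lm}\label{exceptional}
The elements $t\in\cT$ with $K_t\cong E$ are exactly the $\tau_{3k}$ with $k\ge1.$ For $t=\tau_{3k}$ we have $\ell_t=kL$ and $\ff_t=u_{3k}\fp^{-1}.$ This conductor is divisible by $\fp^2,$ and it equals $\fp^2$ when $k=1.$
\end{lm}

\begin{proof}
If $K_t\cong E,$ then $\xi$ is a unit of $E$ of relative norm one whose trace exceeds $2$ at $v_1.$ By Lemma \ref{field E}, $t=\tau_m$ for some $m\ge1.$ Conversely, every $\tau_m$ satisfies the archimedean conditions defining $\cT,$ and $F(\gamma^m)=E.$ We have $\tau_{m+1}=\alpha\tau_m-\tau_{m-1}$ with $\tau_0=2,$ and $\alpha\equiv1\pmod{\fp^2}.$ So in $R/\fp^2=\ZZ/4\ZZ$ the sequence $\tau_1,\tau_2,\dots$ is $1,-1,2,-1,1,2,$ repeated periodically. Hence $\tau_m\in\cT$ if and only if $3\mid m.$

Let $t=\tau_{3k}.$ Then $\ell_t=6k\log\gamma=kL.$ The order $R[(\xi-1)/\varpi]$ has discriminant
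\[
(t^2-4)/\varpi^2=(\alpha^2-4)(u_{3k}/\varpi)^2,
\]
so its conductor is $u_{3k}\fp^{-1}.$ Finally, $u_3=(\alpha-1)(\alpha+1)$ generates $\fp^3$ by Lemma \ref{field F}, and $u_3$ divides $u_{3k}.$
\end{proof}

\subsection{Equality of the Length Sets}

\begin{thm}\label{main length}
The genus $2$ surfaces $X_+$ and $X_-$ have the following properties.
\begin{enumerate}[(1)]
\item $\cL(X_+)=\cL(X_-)=\{\ell_t:t\in\cT\}.$
\item If $\ell\notin\{L,2L,3L,\dots\},$ then $X_+$ and $X_-$ have the same number of closed geodesics of length $\ell,$ and the same number of primitive ones.
\item There are exactly $7$ unoriented closed geodesics of length $L$ on $X_+$ and exactly $3$ on $X_-.$ In particular, the surfaces are not isometric.
\end{enumerate}
\end{thm}

\begin{proof}
Let $t\in\cT.$ If $K_t\not\cong E,$ then $W_\pm(\ell_t)>0$ by \eqref{stable}. If $K_t\cong E,$ then $R$ and $\fp$ both divide $\ff_t$ by Lemma \ref{exceptional}. Since $\omega(R)=1$ and $\omega(\fp)=-1,$ both sums in \eqref{unstable} are positive. Together with \eqref{inclusion}, this proves (1).

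By \eqref{inclusion}, \eqref{stable}, and Lemma \ref{exceptional},
\begin{equation}\label{agree}
W_+(\ell)=W_-(\ell)\qquad\text{for }\ell\notin\{L,2L,3L,\dots\}.
\end{equation}
If $\ell$ is not an integer multiple of $L,$ then neither is any $\ell/d.$ So (2) follows from \eqref{W and P}.

We have $\Phi_E(R)=1,$ $\Phi_E(\fp)=3,$ and $\Phi_E(\fp^2)=6.$ Formula \eqref{unstable} with $\ff_t=\fp^2$ gives
\[
W_+(L)=14L,\qquad W_-(L)=6L.
\]
A root in $\Gamma_\pm$ of an element of length $L$ generates the same quadratic field as that element. By Lemma \ref{exceptional}, its length is an integer multiple of $L.$ Hence all closed geodesics of length $L$ are primitive. There are thus $14$ oriented ones on $X_+$ and $6$ on $X_-,$ which proves (3).
\end{proof}

\begin{rem}\label{primitive}
The sets of lengths of \emph{primitive} geodesics on $X_+$ and $X_-$ are not equal. Indeed, $u_6=u_3\tau_3=u_3\varpi,$ so $\ff_t=\fp^3$ for $t=\tau_6.$ Then \eqref{unstable} gives $W_+(2L)=14L=W_+(L)$ and $W_-(2L)=30L>W_-(L).$ So $2L$ is the length of a primitive geodesic on $X_-$ only.
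\end{rem}

\subsection{Other Genera}\label{other genera}

\begin{cor}\label{all genera}
For every $g\ge2$ there are two non-isometric surfaces of genus $g$ with the same length set.
\end{cor}

\begin{proof}
The case $g=2$ is Theorem \ref{main length}. For $g\ge4$ there are non-isometric surfaces with the same length spectrum \cite{bus86,bt87}. For $g=3$ we use the idea of the alternating group example in \cite[\S2.3]{lmnr07}.

Let $Y$ be the double of a pair of pants whose three boundary geodesics have the same length $\delta<2\arcsinh1.$ It has genus $2$ and an isometry $\sigma$ of order $3$ whose quotient is a sphere. Hence $1+\sigma+\sigma^2=0$ on $H_1(Y,\ZZ).$ A non-zero homomorphism $\chi:H_1(Y,\ZZ)\to\ZZ/2\ZZ$ defines a double cover $Y_\chi$ of genus $3.$ For a closed geodesic $c$ on $Y,$ the values of $\chi$ on $c,$ $\sigma c,$ and $\sigma^2c$ add up to zero, so one of them vanishes. The corresponding geodesic has a closed lift of the same length. Thus $\cL(Y_\chi)=\cL(Y)$ for every $\chi.$

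By the collar theorem \cite[Chapter 4]{bus92}, the three pants curves are the only closed geodesics of length $\delta$ on $Y.$ If $\chi$ is the intersection number with one of them, it vanishes on all three, and $Y_\chi$ has six unoriented geodesics of length $\delta.$ If $\chi$ is non-zero on one of them, then it is non-zero on exactly two, and $Y_\chi$ has two such geodesics. These two covers are not isometric.
\end{proof}

\section{Laplace Spectra of the Surfaces $X_+$ and $X_-$}\label{spectra}

\subsection{The Difference of the Multiplicities}
Write $\alpha_2=2\cos\theta_2$ and $\alpha_3=2\cos\theta_3$ with $0<\theta_2,\theta_3<\pi,$ and put $\varphi_\pm=3(\theta_3\pm\theta_2).$

\begin{pro}\label{difference}
For every $k\ge1,$
\[
W_+(kL)-W_-(kL)=4L\sinh(kL/2)\,\big(\cos k\varphi_+-\cos k\varphi_-\big).
\]
Moreover, $\cos\varphi_\pm=\kappa_\pm,$ with $\kappa_\pm$ as in \eqref{zeta intro}.
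\end{pro}

\begin{proof}
For a prime $\fq$ and $n\ge1,$ we have
\[
\omega(\fq^n)\,\Phi_E(\fq^n)=\big(\omega(\fq)\Nm\fq\big)^n-\big(\omega(\fq)\Nm\fq\big)^{n-1}.
\]
Telescoping and multiplicativity give $\sum_{\ff\mid\fa}\omega(\ff)\Phi_E(\ff)=\omega(\fa)\Nm\fa$ for every non-zero ideal $\fa$ of $R.$ Take $\fa=u_{3k}\fp^{-1}.$ Since $u_{3k}$ is positive at $v_1,$ formula \eqref{omega} shows that $\omega(u_{3k}R)$ is the sign of $\Nm_{F/\QQ}(u_{3k}).$ Also $\omega(\fp)\Nm\fp=-2.$ So \eqref{unstable} and Lemma \ref{exceptional} yield
\begin{equation}\label{norm formula}
W_+(kL)-W_-(kL)=-L\,\Nm_{F/\QQ}(u_{3k}).
\end{equation}

The three conjugates of $u_m$ are
\[
\frac{\sinh(m\log\gamma)}{\sinh(\log\gamma)},\qquad\frac{\sin m\theta_2}{\sin\theta_2},\qquad\frac{\sin m\theta_3}{\sin\theta_3}.
\]
The positive number $8\sinh(\log\gamma)\sin\theta_2\sin\theta_3$ has square $|\Nm_{F/\QQ}(\alpha^2-4)|=1.$ Therefore
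\begin{equation}\label{sines}
\Nm_{F/\QQ}(u_{3k})=8\sinh(kL/2)\sin(3k\theta_2)\sin(3k\theta_3).
\end{equation}
The first assertion follows from \eqref{norm formula}, \eqref{sines}, and the identity
\[
-2\sin(3k\theta_2)\sin(3k\theta_3)=\cos k\varphi_+-\cos k\varphi_-.
\]

For the second, note that $\Nm_{F/\QQ}(\alpha+1)=-2$ and $\Nm_{F/\QQ}(\alpha-1)=4.$ Thus $\Nm_{F/\QQ}(u_3)=-8,$ and \eqref{sines} gives
\[
\sin3\theta_2\,\sin3\theta_3=-1/\sinh(L/2).
\]
The conjugates of $\tau_3=\alpha+1$ are $2\cosh(L/2),$ $2\cos3\theta_2,$ and $2\cos3\theta_3,$ so
\[
\cos3\theta_2\,\cos3\theta_3=-1/(4\cosh(L/2)).
\]
The addition formula for the cosine now gives $\cos\varphi_\pm=\kappa_\pm.$
\end{proof}

\subsection{Zeta Functions and Eigenvalues}
From $\cosh(L/2)=(\alpha_1+1)/2=1.557453\ldots$ we find
\[
\kappa_+=0.6769\ldots,\qquad\kappa_-=-0.9980\ldots.
\]
Put $\psi_\pm=\arccos\kappa_\pm,$ so that $0<\psi_+<\psi_-<\pi.$ We define two disjoint sets
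\[
\Sigma_\pm=\Big\{\frac14+\Big(\frac{\psi_\pm+2\pi n}L\Big)^2:n\in\ZZ\Big\}.
\]

\begin{thm}\label{main zeta}
The identity \eqref{zeta intro} of meromorphic functions holds. For every $\lambda\ge0,$
\begin{equation}\label{eigenvalues}
m_{X_+}(\lambda)-m_{X_-}(\lambda)=
\begin{cases}
1&\text{if }\lambda\in\Sigma_+,\\
-1&\text{if }\lambda\in\Sigma_-,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and
\begin{equation}\label{counting}
|N_{X_+}(\lambda)-N_{X_-}(\lambda)|\le1.
\end{equation}
\end{thm}

\begin{proof}
Let $\operatorname{Re}s>1$ and $z=e^{-(s-1/2)L}.$ By \eqref{log Z}, \eqref{agree}, and Proposition \ref{difference},
\[
\log Z_{X_+}(s)-\log Z_{X_-}(s)=-\sum_{k\ge1}\frac{2(\cos k\varphi_+-\cos k\varphi_-)}k\,z^k.
\]
Since $\log(1-2z\cos\varphi+z^2)=-\sum_{k\ge1}\frac2k\cos(k\varphi)z^k,$ we obtain
\[
\frac{Z_{X_+}(s)}{Z_{X_-}(s)}=\frac{1-2\kappa_+z+z^2}{1-2\kappa_-z+z^2}.
\]
Dividing the numerator and the denominator by $2z$ gives \eqref{zeta intro}, which then holds for all $s$ by analytic continuation.

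For $0<\psi<\pi,$ the zeros of $\cosh((s-\frac12)L)-\cos\psi$ are the points $s=\frac12+i(\pm\psi+2\pi n)/L$ with $n\in\ZZ.$ They are simple, and none of them is $\frac12.$ Hence \eqref{eigenvalues} follows from Theorem \ref{selberg}.

Write $\lambda=\frac14+r^2$ with $r\ge0.$ As $rL$ runs through an interval $[2\pi n,2\pi(n+1)],$ the difference in \eqref{eigenvalues} is non-zero exactly when $rL-2\pi n$ takes one of the values
\[
\psi_+<\psi_-<2\pi-\psi_-<2\pi-\psi_+.
\]
There it equals $1,-1,-1,1,$ respectively. The partial sums are $1,0,-1,0,$ which proves \eqref{counting}.
\end{proof}

\begin{rem}
By Weyl's law, $N_{X_\pm}(\lambda)\sim\lambda,$ while $\Sigma_+\cup\Sigma_-$ has $O(\sqrt\lambda)$ elements below $\lambda.$ The two surfaces therefore share a set of eigenvalues of density one, counted with multiplicity. Theorem \ref{main zeta} also shows that every element of $\Sigma_\pm$ is an eigenvalue of $X_\pm.$ For example, $\frac14+(\psi_+/L)^2=0.4169\ldots$ is an eigenvalue of $X_+.$
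\end{rem}

\end{document}
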